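\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}

\title{An Online Approximation Scheme for Multistage Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multistage optimization asks for a sequence of solutions that are good at every time step and that seldom change. Bampis, Escoffier and Teiller gave an offline PTAS for {\sc Multistage Knapsack}, where stability is rewarded by a bonus, and asked what can be done online. We show that quality and stability can both be achieved online, each with its own guarantee.

Suppose that $n$ objects have fixed weights, while their profits, their availability and the capacity change arbitrarily. For every $\epsilon>0$ we give a polynomial-time randomized online algorithm that never exceeds the capacity. At each step its expected profit is at least $1-\epsilon$ times a given target, for instance the optimum of that step. Its expected number of changes is $O_\epsilon(\log^3 n)$ times the least number with which an offline algorithm can meet the targets. Previous competitive algorithms for knapsack lose a constant factor of the profit, and a ratio $\Omega(\log n)$ is known to be necessary.

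We also determine, up to polynomial factors, the effect of changing weights. If the objects can be split into $q$ lists along which the weights stay sorted, the best ratio is between $\Omega(q+\log n)$ and $O_\epsilon(q^3\log^3 n)$. The upper bound extends to object-dependent transition costs and to several knapsacks or dimensions. For the original objective with bonuses, it gives a $(1-\epsilon)$-approximation without any lookahead whenever the optimal solution is sufficiently stable.
\end{abstract}

\section{Introduction}

A power producer or a data center operator has to decide, day after day, which units to run under a limit on some resource. Prices and the limit vary, units break down, and switching a unit on or off is expensive. The multistage model of Gupta et al.~\cite{GTW} and Eisenstat et al.~\cite{EMS} captures such situations. It pursues two goals: every solution should be nearly optimal for its own time step, and the sequence of solutions should be as stable as possible.

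Bampis, Escoffier and Teiller~\cite{BET} studied this model for {\sc Knapsack}. They add to the profit a bonus for each object whose status is unchanged between two steps, and they obtain a PTAS when the whole input is known. Their paper ends by asking how much this knowledge of the future is worth.

There are two difficulties behind this question. The first is that decisions must be made online. The second is that the bonus can hide instability. Objects that are never used earn it at every step, so a $(1-\epsilon)$-approximate solution may make $\Omega(\epsilon n)$ changes per step on an instance that requires none. To reach both goals, one has to compare the number of changes directly with the number that is needed.

Our main result is an online approximation scheme with such a guarantee. At a cost of a polylogarithmic factor in the number of changes, it stays within $1-\epsilon$ of the optimum at every step, with no knowledge of the future.

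\subsection{Problem definition}

We write $p(S)=\sum_{i\in S}p_i$ for any vector $p$ and set $S$.

\begin{defn}
In {\sc Online Multistage Knapsack} we are given a set $N$ of $n\ge2$ objects with transition costs $c_i>0$. At each step $t=1,\dots,T$ we receive:
\begin{itemize}
\item a set $E_t\subseteq N$ of available objects;
\item weights $w_{ti}\ge0$, profits $p_{ti}\ge0$ and a capacity $C_t\ge0$;
\item a target $V_t\in[0,\OPT_t]$.
\end{itemize}
Here $\OPT_t$ is the largest profit $p_t(S)$ of a \emph{feasible} set, that is, a set $S\subseteq E_t$ with $w_t(S)\le C_t$. We must choose a feasible set $S_t$ before seeing step $t+1$. The transition cost of the sequence is $K(S)=\sum_{t}c(S_t\triangle S_{t-1})$, where $S_0=\emptyset$.
\end{defn}

The following measure is the competitive recourse of~\cite{BBLS,BNW}. The input is fixed in advance and does not depend on the random choices of the algorithm.

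\begin{defn}
Let $K^*$ be the least cost $K(O)$ of a sequence of feasible sets with $p_t(O_t)\ge V_t$ for all $t$. An algorithm is \emph{$(\alpha,\rho)$-competitive} if its sets are always feasible, $\E[p_t(S_t)]\ge\alpha V_t$ for every $t$, and $\E[K(S)]\le\rho K^*$.
\end{defn}

If no targets are supplied, one can use the values returned by a knapsack FPTAS~\cite{IK}. Then $K^*$ is at most the cost of every sequence of optimal knapsacks.

\begin{defn}
An instance is \emph{$q$-ordered} if $N$ is partitioned into $q$ lists, known in advance, such that the objects of a list have the same transition cost and, at every step, the weights are nonincreasing along each list.
\end{defn}

Fixed weights and uniform costs give $q=1$. Every instance is $n$-ordered. Let $\Delta=\max_ic_i/\min_ic_i$. If the order of the weights never changes, rounding the costs up to powers of two gives $q=O(\log 2\Delta)$ and affects $K$ by a factor of at most $2$.

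Write $X\preceq Y$ if $|X\cap P|\le|Y\cap P|$ for every prefix $P$ of every list. A nonempty family $\mathcal F$ of sets is \emph{shifted} if $X\preceq Y\in\mathcal F$ implies $X\in\mathcal F$. When nonnegative weights are nonincreasing along the lists, $w(X)$ is a nonnegative combination of the numbers $|X\cap P|$. Hence the knapsack constraints of a $q$-ordered instance define shifted families. So does the constraint that the objects fit into a given collection of bins.

\subsection{Related works}

\noindent{\bf Multistage optimization.}
Fairstein et al.~\cite{FKNR} extended the PTAS of~\cite{BET} to several knapsacks and dimensions, and to transition costs that are bounded in terms of the profits. Without such a bound they rule out every constant ratio. Bampis et al.~\cite{BEST} studied the bonus objective online for general subset maximization problems and obtained constant competitive ratios. Gupta et al.~\cite{GTW} gave online algorithms for maintaining a matroid base.

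\medskip\noindent{\bf Competitive recourse.}
Bhattacharya et al.~\cite{BBLS} gave an $O_\epsilon(\log n)$-competitive algorithm for fractional packing and covering problems, and rounded it for set cover, load balancing, bipartite matching and spanning trees. Buchbinder, Naor and Wajc~\cite{BNW} treated submodular objectives under cardinality and partition constraints. They also showed that $\rho=\Omega(\log n)$ for every constant $\alpha>0$, even when a single object is to be chosen.

The closest work is that of Feldman, Kehne, Levin and Sarkar~\cite{FKLS}, who gave the first competitive-recourse algorithm under a knapsack constraint. It handles submodular objectives, which we do not. It rounds a fractional solution by contention resolution, and this loses a constant factor of the profit.

\medskip\noindent{\bf Knapsack variants.}
Dynamic approximation schemes with small update time keep the solution only implicitly~\cite{EMNSW}, and there are strong lower bounds on the number of changes per update~\cite{HNRS}. Kumabe and Yoshida~\cite{KY} bound the effect of deleting a random object. In generalized caching, where each step requests one object, a logarithmic competitive ratio is known~\cite{ACER}.

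\subsection{Our contribution}

Throughout, $0<\epsilon<1$, and $O_\epsilon$ hides factors polynomial in $1/\epsilon$.

\begin{theorem}\label{th:main}
\begin{itemize}
\item[(a)] For fixed integer weights and uniform costs, there is a $(1-\epsilon,\,O_\epsilon(\log^3n))$-competitive algorithm. Its expected time per step is $n^{O(1/\epsilon^4)}$ times a polynomial in the input size.
\item[(b)] For $q$-ordered instances, there is a $(1-\epsilon,\,O_\epsilon(q^3\log^3n))$-competitive algorithm. This remains true if the knapsack constraint of each step is replaced by an arbitrary shifted family $\mathcal F_t$. The algorithm makes $\Delta\cdot n^{O_\epsilon(q\log n)}$ operations and membership tests per step.
\end{itemize}
\end{theorem}

The same method applies when profits and costs are combined into one objective and there are no targets.

\begin{theorem}\label{th:net}
In each setting of Theorem~\ref{th:main}, with the same running time, there is an online algorithm such that, for every sequence $O$ of feasible sets,
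\[
\E\Big[\sum_tp_t(S_t)-K(S)\Big]\ \ge\ \sum_tp_t(O_t)-\epsilon\sum_t\OPT_t-O_\epsilon(q^3\log^3n)\,K(O).
\]
\end{theorem}

Corollary~\ref{cor:bonus} translates this to the objective of~\cite{BET}. Finally, some restriction on the weights is necessary.

\begin{theorem}\label{th:lower}
Fix $\alpha\in(0,1]$. With arbitrary weights, every $(\alpha,\rho)$-competitive algorithm has $\rho=\Omega(n)$, whatever its running time. This holds for uniform costs and for weights and profits in $\{0,1\}$. For $q$-ordered instances, $\rho=\Omega(q+\log n)$.
\end{theorem}

The table gives the ratio $\rho$ for approximation $1-\epsilon$ with $\epsilon$ fixed.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Instances & Upper bound & Lower bound\\
\hline
fixed weights, uniform costs & $O(\log^3n)$, polynomial time & $\Omega(\log n)$~\cite{BNW}\\
fixed order of weights, any costs & $O(\log^3(2\Delta)\log^3n)$ & $\Omega(\log n)$~\cite{BNW}\\
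$q$-ordered & $O(q^3\log^3n)$ & $\Omega(q+\log n)$\\
arbitrary weights, uniform costs & $O(n^3\log^3n)$ & $\Omega(n)$\\
\hline
\end{tabular}
\end{center}

The proof uses several known ideas. We group objects by rank as in bin packing~\cite{KK}, and rebuild the groups on a binary schedule as in~\cite{BS}. Our elementary update is an entropic projection in the style of~\cite{HW,BCNS,BBLS}. Stacking learners with different rates goes back to work on metrical task systems~\cite{BBBT,BB}, and our telescoping sum along a path is the one used for online Markov decision processes~\cite{EKM}. Inside a group we use a simple contention resolution rule (compare~\cite{CVZ,FKLS}). The new point is that a changing knapsack has a description that loses only an $\epsilon$ fraction of the profit, needs no extra capacity, and whose expensive parts change rarely. Such a description can be learned online.

\section{Decision graph formulation}

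\subsection{Warm-up: why marginals are not enough}

It is natural to maintain a fractional solution and round it. The linear relaxation of {\sc Knapsack} has integrality gap $2$, but there is an obstacle even for the convex hull of the feasible sets.

Take an even capacity $m$, $m$ small objects of weight $1$, and two large objects of weights $m$ and $m/2$. Let $x$ and $x'$ both give value $1/2$ to every small object. On the large objects let $x=(1/2,0)$ and $x'=(0,1)$. Both points lie in the convex hull, at $\ell_1$ distance $3/2$. A random feasible set with marginals $x$ contains all the small objects or none of them. One with marginals $x'$ contains exactly half of them. Passing from one to the other takes at least $m/2$ changes.

So the algorithm has to control the distribution of the total weight as well as the marginals. It does so by choosing the many light objects first and the few heavy ones last. The late choices may depend on the early ones, and they are cheap to revise.

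\subsection{Layouts}

Scale so that $\min_ic_i=1$. Define $\delta$ by $1/(4\delta)=\lceil5/\epsilon\rceil$, so that $\delta\le\epsilon/20$. Let $L=r_0=\delta^{-4}$ and, for $g\ge1$,
\[
d_g=\lfloor\delta r_{g-1}\rfloor,\qquad r_g=r_{g-1}+d_g,\qquad m_g=\lfloor(1-4\delta)d_g\rfloor .
\]
Then $d_g\ge\delta^{-3}$, $m_g\ge\delta^{-3}/2$, and $(1+\delta/2)r_{g-1}\le r_g\le(1+\delta)r_{g-1}$. Let $G\ge1$ be the least index with $r_G>n$. We have $G=O_\epsilon(\log n)$.

\begin{defn}
A \emph{layout} of a list with positions $1,\dots,n'$ consists of integers $0\le b_0\le\dots\le b_G=n'$ and a \emph{head}, which is a set of at most $L$ objects among the first $b_0$. The \emph{group} $I_g$, for $1\le g\le G$, consists of the positions $b_{g-1}+1,\dots,b_g$ and has $m_g$ \emph{slots}. A layout of $N$ is a layout of each list.
\end{defn}

A layout \emph{offers} every set made of its heads and of at most $m_g$ objects from each group $I_g$. Let $H$ be the union of the heads. The \emph{worst set} $W$ consists of $H$ and the first $\min(m_g,|I_g|)$ objects of each group. Every offered set $S$ satisfies $S\preceq W$.

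A layout is \emph{safe for} a set $O$ if $H\subseteq O$ and
\begin{equation}\label{eq:safe}
(1+\delta)\,|(W\setminus H)\cap P|\le|(O\setminus H)\cap P|\qquad\text{for every prefix $P$ of every list.}
\end{equation}
In that case $W\preceq O$. Moreover, for all nonnegative weights that are nonincreasing along the lists,
\begin{equation}\label{eq:slack}
(1+\delta)\,w(W\setminus H)\le w(O\setminus H).
\end{equation}

\subsection{Decision graphs}

A layout is determined by $D=q(G+1)$ choices, which we call \emph{levels}. Each list has one level for each $g=0,\dots,G$. For $g\ge1$ this level chooses $b_{g-1}$, and hence the group $I_g$. For $g=0$ it chooses the head. The \emph{load} of the level is $r_g$ times the transition cost of the list. It bounds the cost of the objects offered at that level.

Number the levels $1,\dots,D$ by nonincreasing load. The levels of one list then appear in the order $g=G,\dots,0$. Let $\lambda_j$ be the load of level $j$, let $\bar c_j$ be the cost of its list, and let $M_j=\sum_{j'\ge j}\lambda_{j'}$. The loads of one list decrease by a factor of at least $1+\delta/2$ each time, so
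\begin{equation}\label{eq:loads}
M_j\le\frac{3q}{\delta}\lambda_j\qquad\text{and}\qquad\sum_{j'\ge j}M_{j'}\le\frac{9q^2}{\delta^2}\lambda_j .
\end{equation}

A \emph{decision graph} is the tree of these successive choices, possibly after merging nodes of the same level that have the same continuations. Its full paths correspond to the layouts. Each arc $e$ carries either a head $H_e$ or a group $I_e$ with $m_e$ slots. These sets are disjoint along a path. Every node has at most $A=(n+1)^L$ outgoing arcs. We apply the words ``offers'' and ``worst set'' also to partial paths from the root.

At each step some arcs are declared \emph{allowed}. We require two properties.
\begin{itemize}
\item[(A1)] If a path from the root uses only allowed arcs, then its heads are available, and every set of available objects that it offers is feasible.
\item[(A2)] If a layout is safe for a feasible set, then all the arcs of its path are allowed.
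\end{itemize}

\begin{lemma}\label{lem:graph}
There is a decision graph satisfying (A1) and (A2) with $n^{O_\epsilon(q\log n)}$ arcs in the setting of Theorem~\ref{th:main}(b), and with $n^{O(L)}\log(2+w(N))$ arcs in the setting of Theorem~\ref{th:main}(a).
\end{lemma}

\begin{proof}
For (b), use the tree itself. Allow an arc if the path ending with it has available heads and has its worst set in $\mathcal F_t$. Both properties hold because $\mathcal F_t$ is shifted.

For (a), there is one list. A node records its level, the last boundary $b_g$ chosen, and an integer $\omega$, which is $0$ at the root. Along a group arc, add to $\omega$ the weight of the first $\min(m_g,|I_g|)$ objects of the group. Then round up to the next integer having at most $B=\lceil\log_2(2G/\delta)\rceil+1$ significant binary digits. Each rounding multiplies $\omega$ by at most $1+\delta/(2G)$. Therefore, on every path,
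\[
w(W\setminus H)\le\omega\le(1+\delta)\,w(W\setminus H),
\]
and $\omega$ takes $O(2^B\log(2+w(N)))$ values. Allow a group arc if the new value of $\omega$ is at most $C_t$. Allow a head arc if $H_e\subseteq E_t$ and $\omega+w(H_e)\le C_t$. The left inequality gives (A1). The right inequality and~\eqref{eq:slack} give (A2).
\end{proof}

\section{An online approximation scheme}

Section~\ref{sec:lazy} shows that any offline solution can be followed by slowly changing layouts. Sections~\ref{sec:update} and~\ref{sec:random} define a random path in the decision graph and an operation that improves it. Section~\ref{sec:potential} measures the progress of this path towards the offline layouts. The algorithm is assembled in Section~\ref{sec:algo}.

\subsection{Layouts that change slowly}\label{sec:lazy}

Let $h_0=1$, and for $1\le g\le G$ let $h_g$ be the largest power of two not exceeding $\delta d_g$. Then $h_{g-1}$ divides $h_g$. We have $r_1/h_0\le2L$. For $g\ge2$ we have $h_{g-1}\ge\delta^2r_{g-2}/4$ and $r_g\le2r_{g-2}$. Hence
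\begin{equation}\label{eq:period}
r_g/h_{g-1}\le2L\qquad(1\le g\le G).
\end{equation}
An \emph{offset} is a residue modulo $1/(4\delta)$.

\begin{lemma}\label{lem:lazy}
Let a set $O$ start empty and evolve by moves, each of which inserts or deletes one object. For every offset one can maintain a layout such that, at all times:
\begin{itemize}
\item[(i)] the layout is safe for $O$;
\item[(ii)] each group $I_g$ contains at most $(1+2\delta)d_g$ objects of $O$;
\item[(iii)] the groups do not depend on the offset, and each object of $O$ outside the groups belongs to a head for all offsets but one;
\item[(iv)] initially all groups and heads are empty. A move affects only the layout of its own list, and the $\tau$-th move in a list changes $b_g$ only if $h_g$ divides $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Treat each list separately, and let $n'$ be its length. Suppose that $\tau$ moves have occurred in it. For $g<G$, \emph{snapshot} $g$ is the part of $O$ in this list after $h_g\lfloor\tau/h_g\rfloor$ moves. Let $b_g$ be the position of the $r_g$-th object of snapshot $g$, or $n'$ if the snapshot has fewer than $r_g$ objects. Snapshot $0$ is the current set. The head consists of the objects of $O$ in positions up to $b_0$, except those whose rank within this part of $O$ is congruent to the offset. This gives (iii) and (iv).

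The boundaries are in the right order. Indeed, snapshot $g-1$ is taken fewer than $h_g$ moves after snapshot $g$. If $b_g<n'$, it thus has at least $r_g-h_g\ge r_{g-1}$ objects in positions up to $b_g$, and so $b_{g-1}\le b_g$.

Let $R(b)$ be the current number of objects of $O$ in positions up to $b$. Then $R(b_g)\le r_g+h_g$ for every $g$, including $g=G$ since $r_G>n$. If $b_g<n'$, then also $R(b_g)\ge r_g-h_g$. A nonempty group $I_g$ has $b_{g-1}<n'$, so it contains at most $d_g+h_g+h_{g-1}\le(1+2\delta)d_g$ objects of $O$. This is (ii).

It remains to check~\eqref{eq:safe} for the prefix $P$ ending at a position $b$. If $b\le b_0$, the left side is zero. Otherwise $b\in I_g$ for some $g$, and $b_0<n'$. The head then has exactly $(1-4\delta)L$ objects. Put $r=r_{g-1}$ and $y=|(W\setminus H)\cap P|$. We have
\[
y+|H\cap P|\le(1-4\delta)(L+d_1+\dots+d_g)=(1-4\delta)r_g\le(1-3\delta)r,
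\]
while $R(b)\ge r-h_{g-1}\ge(1-\delta)r$. Hence $|(O\setminus H)\cap P|\ge y+2\delta r\ge(1+\delta)y$.
\end{proof}

\subsection{Updating one vector}\label{sec:update}

Let $\beta=\delta/(6D)$, $\gamma=\beta/(nA)$ and $\Gamma=1+2\ln(2/\gamma)=O_\epsilon(\log n)$. For $u,x\in[0,1]$ put
\[
\varphi(u,x)=(u+\gamma)\ln\frac{u+\gamma}{x+\gamma}-u+x .
\]
For vectors, put $\KL(u,x)=\sum_i\varphi(u_i,x_i)$. We will use the elementary bounds
\begin{equation}\label{eq:phi}
0\le\varphi(u,x)\le\Gamma,\qquad\varphi(0,x)\le x,\qquad|\partial\varphi/\partial x|\le2/\gamma .
\end{equation}

Let $J$ be a set of at most $A$ indices. A vector $x\in[0,1]^J$ \emph{has budget} $m>0$ if $\sum_ix_i\le m$. Given gains $z\in[0,n]^J$, a rate $\eta\in(0,\beta]$ and a step size $s\in(0,n^{-2}]$, its \emph{update} $x'$ is defined as follows. Set
\[
y_i=(x_i+\gamma)(1+s\eta z_i),\qquad \hat x_i=\min\{1,\max\{0,\mu y_i-\gamma\}\},
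\]
where $\mu\in(0,1]$ is the largest value for which $\hat x$ has budget $m$. Then round each $\hat x_i$ down to a multiple $x'_i$ of $\xi=s\eta\beta\gamma/(2A)$. This last step only serves to keep the numbers short.

\begin{lemma}\label{lem:update}
\begin{itemize}
\item[(i)] $\sum_i(x'_i-x_i)^+\le s\eta\,(z\cdot x+\beta)$. If $x_i=z_i=0$, then $x_i'=0$.
\item[(ii)] If $u\in[0,1]^J$ has budget $m$ and $\sum_iu_iz_i^2\le n^2$, then
\[
\KL(u,x)-\KL(u,x')\ge s\eta\,(z\cdot u-z\cdot x-3\beta).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $\mu\le1$, we have $x'_i\le y_i-\gamma=x_i+s\eta z_i(x_i+\gamma)$. Together with $\gamma\sum_iz_i\le\beta$, this proves (i).

For (ii), we compare both $x$ and $\hat x$ with the vector $y-\gamma$, defining $\varphi$ by the same formula for arguments above $1$. Since $\ln(1+a)\ge\max\{0,a-a^2\}$ for $a\ge0$,
\begin{align*}
\KL(u,x)-\KL(u,y-\gamma)&=\sum_i(u_i+\gamma)\ln(1+s\eta z_i)-s\eta\sum_iz_i(x_i+\gamma)\\
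&\ge s\eta\,(z\cdot u-s\eta n^2-z\cdot x-\beta)\ \ge\ s\eta\,(z\cdot u-z\cdot x-2\beta).
\end{align*}
Next,
\[
\KL(u,y-\gamma)-\KL(u,\hat x)=\KL(\hat x,y-\gamma)+\sum_i(u_i-\hat x_i)\ln\frac{\hat x_i+\gamma}{y_i}.
\]
The first term is nonnegative. Write the logarithm as $\ln\mu+\zeta_i$. Then $\zeta_i>0$ only if $\hat x_i=0$, and $\zeta_i<0$ only if $\hat x_i=1$, so $(u_i-\hat x_i)\zeta_i\ge0$. Also $\ln\mu\cdot\sum_i(u_i-\hat x_i)\ge0$, because either $\mu=1$ or $\sum_i\hat x_i=m$. Thus $\KL(u,\hat x)\le\KL(u,y-\gamma)$. Finally, by~\eqref{eq:phi}, rounding increases $\KL$ by at most $2A\xi/\gamma=s\eta\beta$.
\end{proof}

\subsection{Maintaining a random knapsack}\label{sec:random}

The algorithm stores two kinds of vectors:
\begin{itemize}
\item for each node $v$, a vector $x_v$ indexed by its outgoing arcs, with budget $1$;
\item for each group arc $e$, a vector $x_e$ indexed by $I_e$, with budget $(1-\delta)m_e$.
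\end{itemize}
Initially $x_v(e)=1$ along the path of the layout whose groups and heads are all empty. All other entries are $0$.

Let $p\in[0,1]^N$ vanish outside $E_t$. Put $\pi(e)=p\cdot x_e$ for a group arc and $\pi(e)=p(H_e)$ for a head arc. Writing $e^+$ for the endpoint of $e$, define
\[
f(v)=\sum_{e\text{ leaving }v}x_v(e)\big(\pi(e)+f(e^+)\big),
\]
with $f(v)=0$ at the end of a full path. We write $f$ for the value at the root. Since the sets carried by a path are disjoint, $\pi(e)+f(e^+)\le n$.

The vectors are changed by two operations.
\begin{itemize}
\item {\sc Restrict}, performed at the start of each step, sets $x_v(e)=0$ for every arc that is not allowed, and $x_e(i)=0$ for every $i\notin E_t$.
\item {\sc Round}$(p,s)$ first computes $\pi$ and $f$, and then updates all vectors with step size $s$. A vector $x_e$ of level $j$ uses gains $p$ and rate $\beta/\bar c_j$. A vector $x_v$ of level $j$ uses rate $\beta/M_j$, with gain $\pi(e)+f(e^+)$ for an allowed arc $e$ and gain $0$ for the others.
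\end{itemize}
By Lemma~\ref{lem:update}(i), the entries cleared by {\sc Restrict} stay zero during the step. The vectors, and the sequence of operations, will depend only on the input. Randomness is used only to turn the vectors into a set, as follows.

\medskip\noindent{\bf Pointers.}
Each node $v$ has a pointer, equal to $e$ with probability $x_v(e)$ and to {\sc stop} with the remaining probability. Suppose that a change of $x_v$ lowers the probability of the current value from $a$ to $a'$. Then, with probability $1-a'/a$, the pointer is redrawn among the values whose probability rose, in proportion to the rise. This preserves the stated distribution. The pointer moves to a new arc with probability $\sum_e(x'_v(e)-x_v(e))^+$. Different nodes use independent randomness.

\medskip\noindent{\bf Groups.}
Each object $i$ draws, once and independently, a uniform threshold $\theta_i\in[0,1)$. For a group arc $e$ let $Z_e=\{i\in I_e:\theta_i<x_e(i)\}$. We maintain a subset $Y_e\subseteq Z_e$. An object that leaves $Z_e$ also leaves $Y_e$. The objects that enter $Z_e$ in an update join $Y_e$ if $|Z_e|\le m_e$ after that update, and otherwise they do not. Thus $|Y_e|\le m_e$ always holds.

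\medskip
The \emph{current path} follows the pointers from the root until it meets {\sc stop} or is full. The \emph{current set} $S$ is the union of the sets $H_e$ and $Y_e$ along this path.

\begin{lemma}\label{lem:random}
During step $t$, after {\sc Restrict} and any number of rounds, $S$ is feasible and $\E[p(S)]\ge(1-2\delta)f$. The operation {\sc Restrict} inserts no object into $S$. The operation {\sc Round}$(p,s)$ inserts objects of expected total cost at most $\delta s(f+1)/2$, where $f$ is the value before the round.
\end{lemma}

\begin{proof}
The current path uses only allowed arcs, and $Y_e\subseteq E_t$. So $S$ is feasible by (A1).

Fix a group arc $e$ and an object $i$, and condition on a value $\theta_i<x_e(i)$. This determines the last update at which $i$ entered $Z_e$. The number of other objects in $Z_e$ after that update is a sum of independent indicators with mean at most $(1-\delta)m_e$. By Chebyshev's inequality, it reaches $m_e$ with probability at most $1/(\delta^2m_e)\le2\delta$. Hence $\Pr[i\in Y_e]\ge(1-2\delta)x_e(i)$. The current path is independent of the thresholds, and $f$ is the expected sum of $\pi$ along it. This gives $\E[p(S)]\ge(1-2\delta)f$.

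During {\sc Restrict}, pointers can only move to {\sc stop} and the sets $Y_e$ can only shrink. So nothing is inserted.

For a round, first update the sets $Y_e$ and then the pointers. Let $P_e$ and $P_v$ be the probabilities that $e$ and $v$ lie on the old path. By Lemma~\ref{lem:update}(i), the objects entering $Z_e$ have expected cost at most $s\beta(\pi(e)+\beta)$. Over the arcs of one level we have $\sum_eP_e\le1$ and $\sum_eP_e\pi(e)\le f$. So each level contributes at most $s\beta(f+\beta)$.

Now let $v$, of level $j$, be the first node on the old path whose pointer changes. Objects are inserted only if the new value is an arc, and then their cost is at most $M_j$. Whether a node lies on the old path depends only on the pointers of earlier levels. By Lemma~\ref{lem:update}(i), the expected cost due to $v$ is therefore at most $P_v\,s\beta(f(v)+\beta)$. Over the nodes of one level we have $\sum_vP_vf(v)\le f$, so each level again contributes at most $s\beta(f+\beta)$. The total is at most $2Ds\beta(f+\beta)\le\delta s(f+1)/2$.
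\end{proof}

\subsection{The potential}\label{sec:potential}

Let $\Phi_{\max}=\lceil(4\Gamma/\beta)\sum_jM_j\rceil$. This is at most $\Delta$ times a polynomial in $n$ and $1/\epsilon$.

\begin{lemma}\label{lem:potential}
Let $O_1,\dots,O_T$ be any sequence of feasible sets. There is a potential $\Phi\in[0,\Phi_{\max}]$, initially $0$, with the following properties.
\begin{itemize}
\item[(i)] Outside the rounds, $\Phi$ increases in total by at most $\Lambda K(O)$, where $\Lambda=O_\epsilon(q^3\log^3n)$.
\item[(ii)] In step $t$, {\sc Round}$(p,s)$ decreases $\Phi$ by at least $s\big((1-8\delta)p(O_t)-f-\delta\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
At the start of step $t$, before {\sc Restrict}, change a set $O$ from $O_{t-1}$ to $O_t$ one object at a time. The total cost of these moves is $K(O)$. Maintain the layouts of Lemma~\ref{lem:lazy}.

For a given offset, let $v_1,e_1,\dots,v_D,e_D$ be the path of the layout. If $e_j$ carries a group, let $u_j$ be $1-8\delta$ times the indicator vector of $O\cap I_{e_j}$. By Lemma~\ref{lem:lazy}(ii), its entries sum to at most $(1-6\delta)d_g\le(1-\delta)m_g$. So $u_j$ has the same budget as $x_{e_j}$. Let $\Phi$ be the average over the offsets of
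\begin{equation}\label{eq:pot}
\frac1\beta\sum_{j=1}^D\Big(M_j\,\KL(\mathbf 1_{e_j},x_{v_j})+\bar c_j\,\KL(u_j,x_{e_j})\Big),
\end{equation}
where the second term is omitted for head arcs.

Initially $\Phi=0$, by Lemma~\ref{lem:lazy}(iv) and the choice of the initial vectors. By~\eqref{eq:phi}, $\KL(u,x)$ is at most $\sum_ix_i$ plus $\Gamma$ times the number of nonzero entries of $u$. So the first divergence in~\eqref{eq:pot} is at most $2\Gamma$ and the second is at most $2\Gamma r_g$. Level $j$ thus contributes between $0$ and $4\Gamma M_j/\beta$, and $\Phi\le\Phi_{\max}$.

\medskip\noindent\emph{Proof of (i).}
Consider the $\tau$-th move in a list of cost $c$. Let $g\in\{1,\dots,G\}$ be the largest index such that $h_{g-1}$ divides $\tau$, and let $j$ be the level of this list that chooses $b_{g-1}$. By Lemma~\ref{lem:lazy}(iv), the arcs $e_1,\dots,e_{j-1}$ do not change. At these levels at most one entry of one vector $u$ changes, which adds at most $c\Gamma/\beta$. The levels from $j$ on add at most their maximum values. By~\eqref{eq:loads}, the increase of $\Phi$ is at most
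\[
\frac{c\Gamma}{\beta}+\frac{4\Gamma}{\beta}\cdot\frac{9q^2}{\delta^2}\,c\,r_g\ \le\ \frac{37q^2\Gamma}{\beta\delta^2}\,c\,r_g .
\]
Among the first $\tau$ moves in the list, a given $g$ occurs at most $\tau/h_{g-1}$ times. By~\eqref{eq:period}, all moves together increase $\Phi$ by at most $\Lambda K(O)$, where
\[
\Lambda=\frac{74\,q^2\,\Gamma\,G\,L}{\beta\delta^2}=O_\epsilon(q^3\log^3n).
\]
When {\sc Restrict} is performed we have $O=O_t\subseteq E_t$, and every arc $e_j$ is allowed by Lemma~\ref{lem:lazy}(i) and (A2). So each entry that it clears in~\eqref{eq:pot} is compared with $0$. Such a term drops to $\varphi(0,0)=0$, and $\Phi$ does not increase.

\medskip\noindent\emph{Proof of (ii).}
Fix an offset and apply Lemma~\ref{lem:update}(ii). Its hypothesis holds because the gains are at most $n$ for a node and at most $1$ for a group. The node term of level $j$ decreases by at least
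\[
s\big(\pi(e_j)+f(e_j^+)-f(v_j)-3\beta\big).
\]
The group term, if present, decreases by at least
\[
s\big(p\cdot u_j-\pi(e_j)-3\beta\big).
\]
Add these bounds over $j$. The values of $f$ telescope to $-f(v_1)=-f$, and $\pi(e_j)$ cancels for every group arc. So~\eqref{eq:pot} decreases by at least
\[
s\Big(p(H)+\sum_jp\cdot u_j-f-6D\beta\Big).
\]
By Lemma~\ref{lem:lazy}(iii), the average of $p(H)+\sum_jp\cdot u_j$ over the offsets is at least $(1-8\delta)p(O_t)$. Since $6D\beta=\delta$, (ii) follows.
\end{proof}

\subsection{The algorithm}\label{sec:algo}

\noindent{\bf Algorithm {\sc OnlineMK}.} Build the decision graph of Lemma~\ref{lem:graph}. At each step $t$:
\begin{enumerate}
\item Determine the allowed arcs and perform {\sc Restrict}.
\item If $V_t>0$, set $p_i=\min\{1,p_{ti}/V_t\}$ for $i\in E_t$ and $p_i=0$ otherwise. While $f<1-10\delta$, perform {\sc Round}$(p,n^{-2})$.
\item Output the current set as $S_t$.
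\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{lem:potential} to a sequence $O$ that meets the targets at cost $K^*$. When $V_t>0$ we have $p(O_t)\ge1$. Indeed, either one object of $O_t$ has $p_i=1$, or none of its profits is truncated.

A round is performed only when $f<1-10\delta$, so it decreases $\Phi$ by at least $\delta n^{-2}$. By Lemma~\ref{lem:random}, it inserts objects of expected cost at most $\delta n^{-2}$. The potential starts at $0$ and stays nonnegative. Hence the expected cost of all insertions is at most $\Lambda K^*$. Since the current set starts empty, the deletions cost no more than the insertions. Thus $\E[K(S)]\le2\Lambda K^*$.

The set $S_t$ is feasible by Lemma~\ref{lem:random}. When the loop ends,
\[
\E[p_t(S_t)]\ge V_t\,\E[p(S_t)]\ge(1-2\delta)(1-10\delta)V_t\ge(1-\epsilon)V_t .
\]

A step has at most $n^2\Phi_{\max}/\delta$ rounds. Each takes time polynomial in the size of the graph and in the length of the numbers. The multiplier $\mu$ is found by solving a piecewise linear equation, and rounding to multiples of $\xi$ keeps the lengths polynomial. The bits of the thresholds can be drawn as they are needed. The running times now follow from Lemma~\ref{lem:graph}.
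\end{proof}

\subsection{Generalization to other objectives and constraints}

\begin{proof}[Proof of Theorem~\ref{th:net}]
Scale profits and costs together so that $\min_ic_i=1$. At step $t$, perform {\sc Restrict}. Let $p^*\le\OPT_t$ be the largest profit of a feasible singleton. If $p^*=0$, output the current set.

Otherwise, let $p_i=p_{ti}/p^*$ if $\{i\}$ is feasible, and $p_i=0$ if it is not. Let $\sigma=\min\{p^*,\Phi_{\max}/\delta\}$. Perform $\lceil n^2\sigma\rceil$ rounds with equal step sizes that sum to $\sigma$. Let $\hat f$ be the largest value of $f$ at the start of one of these rounds, and output the set that was current at that moment. The next step continues from the state reached after the last round.

The choice of that moment is not random. So Lemma~\ref{lem:random} gives $\E[p_t(S_t)]\ge(1-2\delta)p^*\hat f$. In particular $p^*\hat f\le2\OPT_t$.

Let $\Psi_t$ be the net decrease of $\Phi$ over the rounds of step $t$, and let $a=(1-8\delta)p(O_t)-\hat f$. Lemma~\ref{lem:potential}(ii) gives $\sigma(a-\delta)\le\Psi_t$. We claim that
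\[
p^*a\le\Psi_t+3\delta p^* .
\]
This is immediate if $\sigma=p^*$. Otherwise $\Phi_{\max}=\delta\sigma\le\delta p^*$. Then $|\Psi_t|\le\Phi_{\max}$ gives both $a\le2\delta$ and $\Psi_t\ge-\delta p^*$, which proves the claim.

Since $p^*p(O_t)=p_t(O_t)\le\OPT_t$, we obtain
\[
\E[p_t(S_t)]\ge p^*\hat f-4\delta\OPT_t\ge p_t(O_t)-15\delta\OPT_t-\Psi_t .
\]
By Lemma~\ref{lem:potential}(i), $\sum_t\Psi_t\le\Lambda K(O)$.

The rounds of step $t$ insert objects of expected cost at most $\delta\sigma(\hat f+1)/2\le3\delta\OPT_t/2$. The output sets form a subsequence of the current sets, so $\E[K(S)]\le3\delta\sum_t\OPT_t$. The theorem follows from $18\delta\le\epsilon$.
\end{proof}

In the objective of~\cite{BET}, an object earns a bonus whenever its status is the same at two consecutive steps. Suppose that the bonus of object $i$ is $c_i$. The value of a sequence is then
\[
\mathrm{val}(S)=\sum_tp_t(S_t)+(T-1)c(N)-K(S)+c(S_1).
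\]

\begin{corollary}\label{cor:bonus}
Let $O$ maximize $\mathrm{val}$. The algorithm of Theorem~\ref{th:net} satisfies
\[
\E[\mathrm{val}(S)]\ge(1-\epsilon)\,\mathrm{val}(O)-\Lambda K(O).
\]
In particular, for fixed weights and a uniform bonus, it is a polynomial-time online $(1-2\epsilon)$-approximation whenever $O$ makes at most $\epsilon n(T-1)/\Lambda$ changes, its first insertions included. Here $\Lambda=O_\epsilon(\log^3n)$.
\end{corollary}

\begin{proof}
Solving each step separately shows that $\mathrm{val}(O)\ge\sum_t\OPT_t$. Also $\mathrm{val}(O)\le\sum_tp_t(O_t)+(T-1)c(N)$. The inequality now follows from Theorem~\ref{th:net}. For the last statement, the empty sequence shows that $\mathrm{val}(O)\ge(T-1)c(N)$.
\end{proof}

Lemmas~\ref{lem:lazy}--\ref{lem:potential} use the constraints only through (A1) and (A2). This lets us handle $k$-dimensional knapsacks, which need not be shifted for few lists.

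\begin{corollary}
Fix $k$. Suppose that the costs are uniform, that each object has a fixed weight vector in $\{0,\dots,w_{\max}\}^k$ with $w_{\max}\ge2$, and that the $k$ capacities change arbitrarily. There is a $(1-\epsilon,\rho)$-competitive algorithm with $\rho=O_\epsilon(\log^{3k-3}w_{\max}\cdot\log^3n)$.
\end{corollary}

\begin{proof}
Let $\bar w_i=\max_lw_i^l$. The \emph{shape} of $i$ is the vector $w_i/\bar w_i$ with each nonzero entry rounded down to a power of $1+\delta$. Objects of weight zero have shape zero. Form one list per shape, sorted by nonincreasing $\bar w_i$. Then $q=O_\epsilon(\log^{k-1}w_{\max})$.

Let $\hat w_i$ be $\bar w_i$ times the shape of $i$. Each coordinate of $\hat w$ is nonincreasing along the lists, and $\hat w_i\le w_i\le(1+\delta)\hat w_i$. In the tree, allow an arc if the path ending with it has available heads and satisfies $w(H)+(1+\delta)\hat w(W\setminus H)\le C_t$ in every coordinate. The bound $w\le(1+\delta)\hat w$ gives (A1). Applying~\eqref{eq:slack} to $\hat w$ and using $\hat w\le w$ gives (A2). The proof of Theorem~\ref{th:main} applies unchanged.
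\end{proof}

\section{Hardness for arbitrary weights}

Changing weights can be used to confine the algorithm to the subsets of the words of a code. We then shrink the code repeatedly.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $a=\lceil8/\alpha\rceil$ and $r=\lfloor n/a\rfloor$. We use the objects $\{1,\dots,r\}\times\{1,\dots,a\}$, with unit costs, and leave any other object unavailable. A word of length $r$ over an alphabet of size $a$ is viewed as a set of $r$ objects.

By Hoeffding's inequality, a random word agrees with a fixed word in more than $\alpha r/4$ places with probability at most $e^{-\alpha^2r/32}$. A greedy choice therefore gives a code $\mathcal C_0$ of $a^J$ words, with $J=\lfloor\alpha^2r/(32\ln a)\rfloor$, in which any two words share at most $\alpha r/4$ objects. For $j=1,\dots,J$, let $\mathcal C_j$ be a uniformly random subset of $\mathcal C_{j-1}$ of size $|\mathcal C_{j-1}|/a$.

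The input has phases $j=0,\dots,J$. Phase $j$ repeats the following cycle $R=\lceil32r^2/\alpha\rceil$ times.
\begin{itemize}
\item First comes a step with unit weights, unit profits, capacity $r$ and target $r$.
\item Then, for each set $X$ that is contained in no word of $\mathcal C_j$, comes a step with weight $1$ on $X$ and $0$ elsewhere, capacity $|X|-1$, and zero profits and target.
\end{itemize}
The word of $\mathcal C_J$ is feasible and meets the target at every step. So $K^*\le r$.

Consider an $(\alpha,\rho)$-competitive algorithm. We may assume that $\rho\le r$, so that $\E[K(S)]\le r^2$. Choose a uniformly random cycle in phase $j$, and let $X_j$ be the set held at its first step. Probabilities below are over the input, the algorithm and these choices. We make three observations.
\begin{itemize}
\item Since $|X_j|\le r$ and $\E|X_j|\ge\alpha r$, we have $|X_j|\ge\alpha r/2$ with probability at least $\alpha/2$.
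\item If $X_j$ is contained in no word of $\mathcal C_j$, the algorithm must change its set during that cycle. This has probability at most $r^2/R\le\alpha/32$.
\item A set of size at least $\alpha r/2$ lies in at most one word. Given everything up to the end of phase $j$, a word of $\mathcal C_j$ belongs to $\mathcal C_{j+1}$ with probability $1/a\le\alpha/8$.
\end{itemize}
Hence, for $j<J$, the following holds with probability at least $\alpha/2-2\cdot\alpha/32-\alpha/8\ge\alpha/4$. The set $X_j$ has at least $\alpha r/2$ objects and lies in one word, while $X_{j+1}$ lies in a different word. In that case $|X_j\setminus X_{j+1}|\ge\alpha r/4$. Summing over $j$ gives $\E[K(S)]\ge J\alpha^2r/16$. Therefore $\rho\ge J\alpha^2/16=\Omega(n)$.

For $q$-ordered instances, run this construction on $q-1$ objects, each forming its own list, and leave the others unavailable. This gives $\rho=\Omega(q)$. The bound $\Omega(\log n)$ is that of~\cite{BNW}, whose instances have unit weights and capacity $1$.
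\end{proof}

The number of steps in this construction is exponential in $n$. The theorem remains true if the algorithm sees the next $\ell$ steps, for any fixed $\ell$. It suffices to repeat each step $\ell+1$ times and to consider the set held at the first copy.

\section{Conclusion}

When the weights keep their order, knowing the future of a {\sc Multistage Knapsack} instance is worth at most an $\epsilon$ fraction of the profit at each step and a polylogarithmic factor in the number of changes. When the weights are arbitrary, this factor is at least linear.

Three questions remain open. For fixed weights, the best ratio lies between $\log n$ and $\log^3n$. Our running time is polynomial only for fixed weights and uniform costs, and it would be useful to allow object-dependent costs in polynomial time. Finally, we do not know whether the approximation $1-1/e-\epsilon$ for submodular profits under a knapsack constraint is compatible with a polylogarithmic ratio.

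\end{document}
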